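\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\spbp}{\sqrt{-1}\,\partial\bar\partial}
\numberwithin{equation}{section}
\begin{document}
\title{Higher extremal metrics on projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct higher extremal K\"ahler metrics in every K\"ahler class of $\PP(E_+\oplus E_-)$, where $E_\pm$ are polystable bundles over a curve of genus at least two and the summand of larger slope does not have larger rank. For the remaining ranks we find the optimal range of classes in which the Calabi ansatz succeeds for all such curves. We also treat $\PP^1$-bundles over locally symmetric spaces, and we classify the geometrically ruled surfaces that carry a higher extremal metric with non-harmonic top Chern form. The proofs rest on a closed formula for the top Chern form, which in dimension two corrects the one in the literature.
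\end{abstract}
\maketitle

\section{Introduction}
Given a K\"ahler metric $\omega$ on a compact complex $n$-fold, define a real function $\lambda$ by
\begin{gather}
(2\pi)^n c_n(\omega)=\lambda\,\frac{\omega^n}{n!}.
\end{gather}
Following Pingali \cite{Pin}, we call $\omega$ \emph{higher extremal} if $\nabla^{1,0}\lambda$ is holomorphic, and \emph{hcscK} if $\lambda$ is constant. Bando \cite{Ban} found an obstruction to the second condition, and Futaki \cite{Fut} studied related perturbations of the extremal equation.

The main theorem of \cite{Pin} concerns $\PP(L\oplus\cO)$, with $L$ of degree $-1$ over a curve of genus $2$. It states that one particular K\"ahler class contains a higher extremal metric that is not hcscK. Sompurkar \cite{Som1} extended this statement to all K\"ahler classes, all genera $g\ge2$ and all nonzero degrees, and deduced that these surfaces have no hcscK metrics. He considered conical metrics in \cite{Som2}. To our knowledge these are the strongest earlier results, and they are confined to surfaces. Moreover, the curvature computation behind them omits a second fundamental form, so the ODE that they solve is not the higher extremal equation (Remark \ref{error}). We shall see that the correct equation can be integrated twice, in every dimension.

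Let $E_\pm$ be polystable bundles of ranks $r_\pm$ and slopes $\mu_+>\mu_-$ over a compact Riemann surface $\Sigma$ of genus $g$. Let $X=\PP(E_+\oplus E_-)$ be the bundle of lines, which has dimension $n=r_++r_-$. Put
\[
\delta=\mu_+-\mu_-,\qquad \kappa=\frac{\delta}{2g-2}\quad(g\neq1),\qquad a_0=\frac{r_+-r_-}{n+2}.
\]
If $\xi=c_1(\cO_X(1))$ and $C$ is the class of a fibre, the K\"ahler classes of $X$ are the positive multiples of
\[
\Omega_a=2\pi\big(\xi+(\mu_++a\delta)C\big),\qquad a>0.
\]
As in \cite{ACGT}, metrics given by the Calabi ansatz are called \emph{admissible}.

\begin{theorem}\label{main}
Suppose that $g\ge2$.
\begin{enumerate}
\item If $r_+\le r_-$, then every K\"ahler class of $X$ contains an admissible higher extremal metric. For arbitrary ranks, $\Omega_a$ contains one whenever $a\ge a_0$ or $\kappa\ge \frac{n}{r_-(r_-+1)}$.
\item The bound $a_0$ is optimal. If $0<a<a_0$, there is $\kappa_0=\kappa_0(r_+,r_-,a)>0$ such that $\Omega_a$ contains no admissible higher extremal metric when $\kappa<\kappa_0$.
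\item No K\"ahler metric on $X$ is hcscK.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $r_+=r_-=1$ shows that the geometric existence statements of \cite{Pin,Som1} are true. The class considered in \cite{Pin} has $g=2$ and $\delta=a=1$. In the notation of Section \ref{secchern} its metric is given by
\[
\phi=\sqrt{(1+z)^2+2(1+z)\Big(w+\frac{w^2}{13}\Big)}-(1+z),\qquad w=z(1-z),
\]
and $\lambda=\frac{24}{13}(z-2)$.
\end{remark}

The base can also have any dimension. Let $N$ be a compact K\"ahler manifold covered by a product of Hermitian symmetric spaces $(N_i,\omega_i)$ of noncompact type and dimensions $d_i$, and assume that the forms $\omega_i$ descend to $N$.

\begin{theorem}\label{sym}
Let $L\to N$ be a holomorphic line bundle with $2\pi c_1(L)=-\sum p_i[\omega_i]$. Every K\"ahler class $2\pi\xi+\sum b_i[\omega_i]$ on $\PP(L\oplus\cO)$ contains an admissible higher extremal metric, which is unique up to the fibrewise $\mathbb C^*$-action. The class contains an hcscK metric, admissible or not, if and only if
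\begin{gather}\label{bary}
\int_0^1(2z-1)\prod_i(b_i+p_iz)^{d_i}\,dz=0.
\end{gather}
\end{theorem}

When the $\omega_i$ span $H^{1,1}(N)$, this covers every $L$ and, after scaling, every K\"ahler class. Condition \eqref{bary} can be met, for instance, over a product of two curves with $p_1p_2<0$.

For surfaces we allow every genus and every bundle.

\begin{theorem}\label{surf}
Let $X$ be a geometrically ruled surface over a curve of genus $g$.
\begin{enumerate}
\item $X$ carries a higher extremal metric that is not hcscK if and only if $g\ne1$ and $X\cong\PP(L\oplus\cO)$ with $\deg L=-\delta<0$.
\item For $g=0$ and $\delta\ge1$ there is a number $a_*$, with $\frac{(2\delta-1)^2}{8\delta}<a_*<\frac\delta2$, such that $\Omega_a$ contains an admissible higher extremal metric if and only if $a>a_*$.
\item For $g=0$, $\delta\geq 1$ and $a\le a_*$, any higher extremal metric in $\Omega_a$ has holomorphic sectional curvatures of both signs at some point.
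\end{enumerate}
\end{theorem}

\begin{remark}
Parts (1) and (3) assume no symmetry. The non-existence assertions of Theorems \ref{main}(2) and \ref{surf}(2) are proved only for admissible metrics, and we have not been able to remove this restriction. On a surface the symbol of the linearised equation is the holomorphic sectional curvature \cite[\S3]{Pin}, so Theorem \ref{surf}(3) does exclude every solution at which the equation is elliptic. We do not treat bundles with three or more slopes. Nor do we decide which of the surfaces excluded by Theorem \ref{surf}(1) carry hcscK metrics.
\end{remark}

\section{The top Chern form of an admissible metric}\label{secchern}
The aim of this section is to express $\lambda$ through the second derivative of a polynomial in the momentum profile. We use the momentum construction of \cite{HS,ACGT}.

Let $N$ be locally a product of Hermitian symmetric spaces $(N_i,\omega_i)$ of any type, of dimensions $d_i$. On the complement of the zero section of a Hermitian line bundle over $N$ let $s=\log|\cdot|^2$, and suppose that $\spbp s=\sum p_i\omega_i$. The ansatz is
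\begin{gather}\label{ansatz}
\omega=\sum b_i\omega_i+\spbp\,\Phi(s)=\sum x_i\omega_i+\phi(z)\sqrt{-1}\,\partial s\wedge\bar\partial s,
\end{gather}
where $z=\Phi'(s)\in(0,1)$, $\phi(z)=\Phi''(s)$ and $x_i=b_i+p_iz>0$. A \emph{profile} is a function $\phi\in C^\infty[0,1]$ with
\begin{gather}\label{profile}
\phi>0\ \text{ on }(0,1),\qquad \phi(0)=\phi(1)=0,\qquad \phi'(0)=-\phi'(1)=1.
\end{gather}
On the projective bundles considered below, \eqref{profile} is necessary and sufficient for \eqref{ansatz} to extend to a smooth K\"ahler metric, and the K\"ahler class does not depend on the profile \cite[\S\S1.2--1.3]{ACGT}. These metrics and their multiples are the admissible ones. The field $V=\nabla^{1,0}z$ generates the $\mathbb C^*$-action. Hence a real function of $z$ has holomorphic gradient exactly when it is affine.

Since $N_i$ is symmetric, there are constants $\gamma_{ij}$ with
\[
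(2\pi)^{d_i-j}c_{d_i-j}(\omega_i)\wedge\frac{\omega_i^j}{j!}=\gamma_{ij}\frac{\omega_i^{d_i}}{d_i!}.
\]
We put $q_i(t)=\sum_{j=0}^{d_i}\gamma_{ij}(-t)^j$.

\begin{lemma}\label{chern}
The metric \eqref{ansatz} satisfies
\[
\lambda\prod_i x_i^{d_i}=-\frac{d^2}{dz^2}\,G(z,\phi(z)),\qquad
G(z,\phi)=\int_0^\infty e^{-t/\phi}\prod_i q_i\Big(\frac{p_i^2t}{x_i}\Big)dt .
\]
\end{lemma}

\begin{proof}
A factor with $p_i=0$ splits off locally and multiplies both sides by $q_i(0)$. So we assume that all $p_i\neq0$. We omit wedge signs. Let $\theta_i$ be a unitary coframe of $\omega_i$, written as a column, with $d\theta_i=-\Gamma_i\theta_i$ and curvature matrix $R_i$. Put
\begin{gather*}
\theta^0=\partial s,\quad \nu=\theta^0\bar\theta^0,\quad u_i=\frac{p_i\phi}{x_i},\quad e_i=\phi'-u_i,\\
\sigma_i=p_i\theta_i^T\bar\theta_i,\quad \sigma=\sum\sigma_i,\quad \sigma_{(m)}=\sum e_i^m\sigma_i .
\end{gather*}
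Then $d\theta^0=-\sigma$, $dz=\phi(\theta^0+\bar\theta^0)$ and $\phi u_i'=u_ie_i$. Write $u,e,\Gamma,R$ for the corresponding block diagonal matrices, $\alpha$ for the column $(u_i\theta_i)$ and $\beta$ for the row $(p_i\bar\theta_i^T)$. In the coframe $(\theta^0,\theta_i)$ the metric is $\operatorname{diag}(\phi,x_i)$, and the connection matrix
\[
\begin{pmatrix}\phi'\theta^0&-\beta\\ \alpha&\Gamma+u\theta^0\end{pmatrix}
\]
is metric and torsion-free. Its curvature is
\begin{gather}\label{curv}
\Theta=\begin{pmatrix}-\phi\phi''\nu-\sigma_{(1)}&-\theta^0\beta e\\ -e\alpha\bar\theta^0&R-u(\sigma+e\nu)-\alpha\beta\end{pmatrix}.
\end{gather}

Subtracting $u$ from the lower right block does not change the top degree part of the determinant. That block becomes $M-\alpha\beta$, where $T=1+\sigma$ and $M=R-u(T+e\nu)$ is invertible. The Bianchi identity $R_i\theta_i=0$ gives
\[
K_m:=\beta e^mM^{-1}\alpha=\sum_i\frac{e_i^m\sigma_i}{T+e_i\nu}.
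\]
Since $\nu^2=0$, we have $\nu K_m=\nu\sigma_{(m)}/T$ and $(1-K_0)^{-1}=T-\nu\sigma_{(1)}$. The rank one identities for odd forms \cite[Lemma 4.1]{Pin} read
\[
\det(M-\alpha\beta)=\frac{\det M}{1-K_0},\qquad (M-\alpha\beta)^{-1}=M^{-1}+\frac{M^{-1}\alpha\beta M^{-1}}{1-K_0}.
\]
Taking a Schur complement, we find that $\det\Theta$ is the top degree part of
\begin{multline}\label{schur}
-\det M\,(T-\nu\sigma_{(1)})\Big[\sigma_{(1)}+\nu\Big(\phi\phi''+\frac{\sigma_{(2)}+\sigma_{(1)}^2}{T}\Big)\Big]\\
=-\det M\,\big[T\sigma_{(1)}+\nu(\phi\phi''T+\sigma_{(2)})\big].
\end{multline}

For a multi-index $\mathbf j=(j_i)$ let $j=\sum j_i$, $U_{\mathbf j}=\prod(-u_i)^{j_i}$ and $\eta_m=\sum j_ie_i^m$. Let $\Xi_{\mathbf j}$ be the product over $i$ of the coefficients of $t^{j_i}$ in $\det(t+R_i)$. Then
\[
\det M=\sum_{\mathbf j}\Xi_{\mathbf j}U_{\mathbf j}(T^j+\eta_1\nu T^{j-1}),\qquad j\,\Xi_{\mathbf j}\sigma_i\sigma^{j-1}=j_i\,\Xi_{\mathbf j}\sigma^j .
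\]
The second identity holds because $\prod\sigma_i^{j_i}$ is the only monomial of degree $j$ that can survive multiplication by $\Xi_{\mathbf j}$. So \eqref{schur} gives
\[
\det\Theta=-\nu\sum_{\mathbf j}\big[(j+1)\phi\phi''+\eta_2+\eta_1^2\big]U_{\mathbf j}\Xi_{\mathbf j}\sigma^j=-\phi\nu\sum_{\mathbf j}(\phi U_{\mathbf j})''\,\Xi_{\mathbf j}\sigma^j .
\]
In the last step we used $\phi U_{\mathbf j}'=\eta_1U_{\mathbf j}$ and $(\phi\eta_1)'=j\phi\phi''+\eta_2$. Finally,
\[
(\sqrt{-1})^{n-1}\Xi_{\mathbf j}\sigma^j=j!\prod_i p_i^{j_i}\gamma_{ij_i}\frac{\omega_i^{d_i}}{d_i!},\qquad \frac{\omega^n}{n!}=\sqrt{-1}\,\phi\nu\prod_i\frac{(x_i\omega_i)^{d_i}}{d_i!},
\]
and $j!\,\phi^{j+1}=\int_0^\infty e^{-t/\phi}t^jdt$. The lemma follows.
\end{proof}

\begin{remark}\label{error}
Over a curve with $\operatorname{Ric}\omega_1=\chi\omega_1$ and $p_1=1$, the lemma says that
\[
x\lambda=(\phi^2/x-\chi\phi)''.
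\]
In \cite[\S2]{Pin} and \cite[\S2.2]{Som1} the curvature is taken to be diagonal, which amounts to dropping $\alpha$ and $\beta$ from the connection. This leads instead to $x^3\lambda=x(\phi--\!\!\!\phantom{.}\chi_-x)\phi''+\phi'(x\phi'-\phi)$ with $\chi_-=-\chi$, that is, to
\[
x^3\lambda=x(\phi-\chi x)\phi''+\phi'(x\phi'-\phi),
\]
used there with $\chi=-2$. The Fubini--Study metric of $\mathbb{CP}^2$ has $\chi=2$ and $\phi=x-x^2$. For it our formula gives $\lambda=6$, whereas the diagonal one gives $4+1/x$.
\end{remark}

We shall also use the top Bando--Futaki invariant. If $Y=\nabla^{1,0}\vartheta$ is holomorphic and $\bar\lambda$ is the average of $\lambda$, then
\[
\cF(Y)=\int_X\vartheta\,(\lambda-\bar\lambda)\,\omega^n
\]
depends only on $Y$ and $[\omega]$ \cite{Ban,Fut}. It vanishes if the class contains an hcscK metric. For a higher extremal metric, $\cF(\nabla^{1,0}\lambda)=\int(\lambda-\bar\lambda)^2\omega^n$. As observed in \cite{Som1}, a class therefore cannot contain both an hcscK metric and a higher extremal metric that is not hcscK.

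\section{Higher extremal metrics on projective bundles over a curve}
We prove Theorem \ref{main} in three steps. Lemma \ref{chern} first turns the problem into an algebraic equation for the profile, and a change of unknown makes this equation regular at $z=0$ and $z=1$. The main step is to show that it has a distinguished simple root for every $z$. Lastly we show that for $a<a_0$ and small $\kappa$ no smooth branch of roots joins the two ends.

Let $\omega_\Sigma$ have constant curvature and area $2\pi$, and put $k=r_--1$, $l=r_+-1$. By the Narasimhan--Seshadri theorem, $E_\pm$ has a Hermitian metric with curvature form $\mu_\pm\omega_\Sigma\,\mathrm{Id}$. Hence $N=\PP(E_-)\times_\Sigma\PP(E_+)$ is locally $\mathbb{CP}^k\times\mathbb{CP}^l\times\Sigma$. The set $X\setminus(\PP(E_+)\cup\PP(E_-))$ is a $\mathbb C^*$-bundle over $N$, on which we take $s=\log(|v_-|^2/|v_+|^2)$. The admissible metrics in $\Omega_a$ have
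\[
(p_i)=(1,-1,\delta),\qquad (x_i)=\big(z,\,1-z,\,\delta(a+z)\big).
\]
Indeed, $\Phi=\log(1+e^s)$ then gives $\spbp\log|v|^2+(\mu_++a\delta)\omega_\Sigma$. The three polynomials $q_i$ are $k!\,\cL_k(t)$, $l!\,\cL_l(t)$ and $2-2g-t$, where
\[
\cL_k(t)=\sum_j\binom{k+1}{j+1}\frac{(-t)^j}{j!}
\]
is the Laguerre polynomial $L_k^{(1)}$. We need the classical identities \cite[\S\S18.3, 18.18]{DLMF}
\begin{gather}
\int_0^\infty te^{-t}\cL_i\cL_j\,dt=(j+1)\delta_{ij},\label{orth}\\
\cL_k(ut)=\sum_j\binom{k+1}{j+1}u^j(1-u)^{k-j}\cL_j(t).\label{mult}
\end{gather}

Assume for now only that $g\ne1$. Then $G=(2-2g)k!\,l!\,(H+\epsilon F)$, where $\epsilon(z)=\kappa/(a+z)$,
\[
H(z,\phi)=\int_0^\infty e^{-t/\phi}\cL_k\Big(\frac tz\Big)\cL_l\Big(\frac t{1-z}\Big)dt,
\]
and $F$ is the same integral with an extra factor $t$. We replace $\phi$ by an unknown $y$, setting $w=z(1-z)$ and
\[
\phi=\frac wD,\qquad D=1+w(y-1),\qquad A=z+(1-z)y,\qquad B=1-z+zy.
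\]
Profiles correspond exactly to functions $y\in C^\infty[0,1]$ with $D>0$. In particular every smooth positive $y$ gives a profile. Since $1-\phi/z=zA/D$ and $1-\phi/(1-z)=(1-z)B/D$, equations \eqref{orth} and \eqref{mult} give $F=F_0(z)f(z,y)$, where
\begin{gather*}
F_0=c\,z^{k+2}(1-z)^{l+2},\qquad f=D^{-n}\sum_{j=0}^{\min(k,l)}\pi_jA^{k-j}B^{l-j},\\
c=\frac{(n-1)!}{k!\,l!},\qquad \pi_j=\frac{j+1}{c}\binom{k+1}{j+1}\binom{l+1}{j+1}.
\end{gather*}
By Vandermonde's identity $\sum\pi_j=1$, so $f(z,1)=1$. The function $f$ is smooth wherever $D>0$, and positive for $y>0$. Differentiation gives $F_0''=c\,z^k(1-z)^lQ(z)$, with
\[
Q(z)=(n+1)(n+2)\big(z^2-(1-a_0)z\big)+r_-(r_-+1),\qquad Q(1)=r_+(r_++1).
\]
We put $\rho_0=n/Q(-a)>0$.

\begin{lemma}\label{reduce}
Let $g\neq1$. An admissible metric in $\Omega_a$ is higher extremal if and only if $y=y(z)$ satisfies
\begin{gather}\label{alg}
\rho_0+\int_1^yf(z,t)\,dt=\epsilon(z)f(z,y)\qquad(0\le z\le1).
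\end{gather}
In that case $\lambda$ equals
\[
\lambda_a(z)=\frac{(n+2)!}{\kappa\,Q(-a)}\,(z-1-a+a_0).
\]
Whether or not a solution exists, $\cF(V)\ne0$.
\end{lemma}

\begin{proof}
Let $H_0(z)=H(z,w)$. The Fubini--Study metric of $\mathbb{CP}^{n-1}$ is given by the ansatz over $\mathbb{CP}^k\times\mathbb{CP}^l$ with $\phi=w$, and it has $\lambda=n!$. So Lemma \ref{chern} yields $H_0''=-nc\,z^k(1-z)^l$. Since $\partial_yH=-F$, every admissible metric on $X$ satisfies
\begin{gather}\label{lam}
\delta(a+z)z^k(1-z)^l\lambda=(2g-2)k!\,l!\,(H_0+F_0\Psi)'',
\end{gather}
where $\Psi=\epsilon f(z,y)-\int_1^yf(z,t)dt$ is smooth on $[0,1]$.

If $\lambda$ is affine, then $F_0\Psi$ is a polynomial of degree at most $n+2=\deg F_0$. It is divisible by $F_0$, so $\Psi$ is constant. For constant $\Psi$, \eqref{lam} becomes
\[
\kappa(a+z)\lambda=(n-1)!\,(\Psi Q(z)-n).
\]
Thus $\lambda$ is affine exactly when $\Psi=\rho_0$, which is \eqref{alg}. The formula for $\lambda_a$ follows from
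\begin{gather}\label{Qdiff}
Q(z)-Q(-a)=(n+1)(n+2)(z+a)(z-1-a+a_0).
\end{gather}

For any profile, $F_0(\Psi-\rho_0)$ vanishes to second order at $0$ and $1$. Integrating \eqref{lam} by parts gives
\begin{gather}\label{proj}
\int_X(\lambda-\lambda_a)\,\omega^n=\int_Xz(\lambda-\lambda_a)\,\omega^n=0.
\end{gather}
Hence $\cF(V)=\lambda_a'\int_X(z-\bar z)^2\omega^n\neq0$, where $\bar z$ is the average of $z$.
\end{proof}

This proves Theorem \ref{main}(3). To solve \eqref{alg} we need a variance estimate. For $\tau>0$ regard $j$ as a random variable with weights proportional to $\pi_j\tau^j$. Let $v$ be its variance, and put
\[
m_0=1+\mathbb Ej,\qquad m_1=k-\mathbb Ej,\qquad m_2=l-\mathbb Ej.
\]

\begin{lemma}\label{var}
Let $k,l\ge1$ and $\Lambda=\frac2{m_0}+\frac1{m_1}+\frac1{m_2}$. Then $v\Lambda\le1$ for $0<\tau\le1$.
\end{lemma}

\begin{proof}
The recurrence $(j+1)(j+2)\pi_{j+1}=(k-j)(l-j)\pi_j$ gives $\mathbb E[j(j+1)]=\tau\,\mathbb E[(k-j)(l-j)]$, that is,
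\begin{gather}\label{mom}
v+m_0(m_0-1)=\tau(v+m_1m_2).
\end{gather}
Let a dot denote $\tau\,d/d\tau$, so that $\dot m_0=v=-\dot m_1=-\dot m_2$. Differentiating \eqref{mom} gives
\begin{gather}\label{mom2}
(1-\tau)\dot v=(m_0-1)(m_0-2v)-\tau(m_1+m_2)v.
\end{gather}
As $\tau\to0$ we have $v\Lambda\to0$. Suppose that there is a first $\tau<1$ with $v\Lambda=1$. There $m_0-2v=m_0v(1/m_1+1/m_2)$. So \eqref{mom2} and \eqref{mom} give
\[
\dot v=v\Big(\frac1{m_1}+\frac1{m_2}\Big)\frac{m_0(m_0-1)-\tau m_1m_2}{1-\tau}=-v^2\Big(\frac1{m_1}+\frac1{m_2}\Big).
\]
Consequently
\[
\dot v\Lambda+v\dot\Lambda=-\frac v{m_1}-\frac v{m_2}+\frac{v^2}{m_1^2}+\frac{v^2}{m_2^2}-\frac{2v^2}{m_0^2}.
\]
This is negative, because $v\Lambda=1$ forces $v<m_1$ and $v<m_2$. That contradicts the choice of $\tau$.
\end{proof}

Fix $z\in[0,1]$. For $y>0$, equation \eqref{alg} says that $\rho(y)=\epsilon(z)$, where
\[
\rho(y)=\frac{\rho_0+\int_1^yf(z,t)\,dt}{f(z,y)}.
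\]
With $h=\partial_y\log f$ we have $\rho_y=1-h\rho$.

\begin{lemma}\label{mono}
\begin{enumerate}
\item[(a)] $\rho\to\infty$ as $y\to\infty$. If $\rho_y(y_1)>0$ for some $y_1\ge1$, then $\rho_y>0$ on $[y_1,\infty)$.
\item[(b)] Suppose that $a\ge a_0$. At every $y\in(0,1]$ with $\rho(y)>0$ we have $\rho(y)\le y$ and $\rho_y(y)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $y\to\infty$, $f$ is asymptotic to a positive multiple of a power of $y$. Hence $\rho\ge f^{-1}\int_{y/2}^yf\to\infty$.

Let $y\ge1$ and take $\tau=1/(AB)\le1$. Let $h_A,h_B,h_D\ge0$ be the logarithmic $y$-derivatives of $A,B,D$. Then
\begin{gather*}
h=m_1h_A+m_2h_B-nh_D,\\
h_y=v(h_A+h_B)^2-m_1h_A^2-m_2h_B^2+nh_D^2 .
\end{gather*}
Since $n=2m_0+m_1+m_2$, it follows that
\[
h_y+2h_Dh=v(h_A+h_B)^2-\big[m_1(h_A-h_D)^2+m_2(h_B-h_D)^2+2m_0h_D^2\big].
\]
The right side is nonpositive. Indeed, if $kl=0$ then $v=0$. Otherwise the Cauchy--Schwarz inequality bounds $(h_A+h_B)^2$ by $\Lambda$ times the bracket, and Lemma \ref{var} applies. As $\rho>0$ for $y\geq1$, we obtain
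\[
\rho_{yy}=-h_y\rho-h\rho_y\ge 2h_D(1-\rho_y)-h\rho_y\ge-(h+2h_D)\rho_y .
\]
Gronwall's inequality now proves (a).

(b) The function $f$ is invariant under $(z,k,l)\mapsto(1-z,l,k)$. By \eqref{Qdiff}, the hypothesis is equivalent to the symmetric condition $\rho_0\le n/\max(Q(0),Q(1))$. So we may assume that $k\ge l$. Let $f_0(y)=f(0,y)=\sum\pi_jy^{k-j}$. By Vandermonde's identity,
\begin{gather}\label{intf}
\int_0^1f_0=\frac1c\sum_{j=0}^l\binom{k+1}{j}\binom{l+1}{l-j}=\frac n{(k+1)(k+2)},
\end{gather}
and this is at least $\rho_0$.

By the Leibniz rule, $(t-1)^{k+1}f_0\big(\frac t{t-1}\big)$ is a constant multiple of $\frac{d^l}{dt^l}\big[t^k(t-1)^{l+1}\big]$. Rolle's theorem shows that all roots of $f_0$ are real, and clearly none is positive. Thus $h_0=f_0'/f_0$ vanishes if $k=0$, and is positive and strictly decreasing on $(0,\infty)$ if $k\ge1$. In the latter case $h_0(y)\int_0^yf_0<\int_0^yf_0'$. So in both cases
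\begin{gather}\label{model}
h_0(y)\int_0^yf_0<f_0(y).
\end{gather}

Now write $f=D^{-n}B^{l-k}f_0(AB)$. The factor $D^{-n}B^{l-k}$ is nonincreasing in $y$. For $0<y\le1$ we have $AB=y+w(1-y)^2\ge y$ and $0<\partial_y(AB)\le1$. Therefore $h\le h_0(AB)\le h_0(y)$. Since $f=f_0=1$ at $y=1$, it follows that $f\ge f_0$ on $(0,1]$. Together with \eqref{intf} this gives $\rho_0-\int_y^1f\le\int_0^yf_0$. Hence, wherever $\rho>0$,
\[
\rho\le\frac{1}{f_0(y)}\int_0^yf_0\le y .
\]
By \eqref{model} we conclude that $h\rho\le h_0\rho<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Since $g\ge2$, we have $\epsilon>0$. Suppose that $a\ge a_0$, which is automatic when $r_+\le r_-$. As $\rho(1)=\rho_0>0$, Lemma \ref{mono} shows that $\rho_y>0$ wherever $\rho>0$, and that $\rho$ takes every positive value. So for each $z\in[0,1]$ equation \eqref{alg} has exactly one root $y(z)>0$, and this root is simple. By the implicit function theorem $y\in C^\infty[0,1]$. Hence $\phi=w/D$ is a profile, and its metric is higher extremal by Lemma \ref{reduce}.

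Suppose instead that $\kappa\ge n/Q(0)$. The coefficient of $a$ in $Q(-a)$ is $2(n+1)(r_-+1)>Q(0)$, so $Q(-a)>(1+a)Q(0)$. Thus $\epsilon(z)>\rho_0=\rho(1)$ for all $z$. By Lemma \ref{mono}(a) there is a least root $y(z)>1$. The mean value theorem gives $y_1\in(1,y(z))$ with $\rho_y(y_1)>0$. So this root is simple and is the only one in $(1,\infty)$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Here $l>k$. Suppose that a smooth $y(z)$ with $D>0$ solves \eqref{alg}, and let $f_1=f(1,\cdot)$. By \eqref{intf} with $k$ and $l$ exchanged, and by \eqref{Qdiff}, the number
\[
\rho_1=\rho_0-\int_0^1f_1=\frac n{Q(-a)}-\frac n{Q(1)}
\]
is positive. At $z=1$ equation \eqref{alg} reads $\rho_1+\int_0^yf_1=\frac{\kappa}{1+a}f_1(y)$. The ratio $f_1/(\rho_1+\int_0^yf_1)$ is bounded on $[0,\infty)$ in terms of $k,l,a$. So for $\kappa$ below some $\kappa_0(r_+,r_-,a)>0$ we must have $y(1)<0$. Then $B(z)=1-z+zy(z)$ satisfies $B(0)=1$ and $B(1)<0$. Let $z_1\in(0,1)$ be its largest zero.

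The condition $B=0$ means that $y=y_0:=1-1/z$, or equivalently $\phi=1-z$. By \eqref{orth} and $\int_0^\infty e^{-t}\cL_l\,dt=1$, we have $\int_0^\infty e^{-t}\cL_l\,p\,dt=p(0)$ for polynomials $p$ of degree at most $l$. Hence $H(z,1-z)=(k+1)(1-z)$. Put $\Delta=H_0+\rho_0F_0-(k+1)(1-z)$. Using $\partial_yH=-F$ and then \eqref{alg}, we get
\[
\Delta=F_0\Big(\rho_0-\int_{y_0}^1f\Big)=F_0\Big(\epsilon f(z,y(z))-\int_{y_0}^{y(z)}f\Big)\qquad(0<z\le1).
\]
The first expression shows that $\Delta(1)=\Delta'(1)=0$. Near $B=0$, $f$ is $B^{l-k}$ times a smooth positive function. By the second expression, $\Delta$ is also $B^{l-k}$ times a smooth positive function near $z_1$. In particular $\Delta(z_1)=0$.

By \eqref{Qdiff}, $\Delta''$ has the sign of $z-z_2$ on $(0,1)$, where $z_2=1+a-a_0\in(0,1)$. Therefore $\Delta>0$ on $[z_2,1)$, so $z_1<z_2$. Concavity on $[z_1,z_2]$ gives $\Delta'(z_1)>0$. This forces $l-k=1$ and $B'(z_1)>0$, which is impossible since $B<0$ on $(z_1,1]$.
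\end{proof}

\section{Locally symmetric bases}
In this section we prove Theorem \ref{sym}. The class restricts to $\sum b_i[\omega_i]$ and $\sum(b_i+p_i)[\omega_i]$ on the zero and infinity sections. Both restrictions are K\"ahler, so $x_i>0$ on $[0,1]$, and \eqref{ansatz} represents the class.

The curvature tensor of $N_i$ is the negative of that of its compact dual. Hence $q_i(t)=(-1)^{d_i}\sum_j\gamma^\vee_{ij}t^j$, where $\gamma_{ij}^\vee$ are the constants of the dual. The dual has globally generated tangent bundle and positive Euler characteristic, so $\gamma_{ij}^\vee\ge0$ and $\gamma^\vee_{i0}>0$. It follows that
\[
\widehat G(z,\phi):=\frac{G(z,\phi)}{\prod q_i(0)}=\phi+\sum_{j\ge1}g_j(z)\phi^{j+1},
\]
a finite sum with $g_j\ge0$ smooth on $[0,1]$. Thus $\widehat G(z,\cdot)$ is a diffeomorphism of $[0,\infty)$ with derivative $1$ at $0$. So $\phi$ is a profile if and only if $P(z)=\widehat G(z,\phi(z))$ is one.

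By Lemma \ref{chern}, the metric is higher extremal if and only if $P''=\ell(z)\prod x_i^{d_i}$ with $\ell$ affine. Given $P(0)=0$ and $P'(0)=1$, the other two boundary conditions are equivalent to
\[
\int_0^1\ell\prod x_i^{d_i}\,dz=-2,\qquad\int_0^1z\,\ell\prod x_i^{d_i}\,dz=-1 .
\]
The Gram matrix of $1$ and $z$ is invertible, so there is exactly one such $\ell$, and hence one $P$. If $P\le0$ at an interior point, then $P'$ takes the signs $+,-,+,-$ in this order. Then $P''$ takes the signs $-,+,-$, which is impossible for affine $\ell$. Hence $P$ is a profile, and existence and uniqueness follow.

The metric is hcscK exactly when $\ell$ is constant, which is equivalent to \eqref{bary}. If \eqref{bary} fails, the Bando--Futaki invariant excludes all hcscK metrics from the class. \qed

\section{Ruled surfaces}
We now prove Theorem \ref{surf}, beginning with the threshold.

\begin{proof}[Proof of part (2)]
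For $k=l=0$, multiplying \eqref{alg} by $w^2$ gives
\begin{gather}\label{quad}
\phi+\frac{\kappa\,\phi^2}{a+z}=P:=w+\frac{w^2}{6a^2+6a+1},
\end{gather}
and $P''=12\rho_0(z+a)(z-1-a)<0$ on $[0,1]$. For $g=0$ we have $\kappa=-\delta/2$. With $\psi=1-\delta\phi/(a+z)$, equation \eqref{quad} becomes
\[
(a+z)\psi^2=W:=a+z-2\delta P .
\]
If $W>0$ on $[0,1]$, the positive square root gives a profile. Conversely, suppose that a profile solves the equation, so that $W\geq0$. Since $W''>0$, a zero of $\psi$ would be simple and would be its only zero. This is incompatible with $\psi(0)=\psi(1)=1$. So a solution exists if and only if $\min W>0$.

This minimum is continuous and strictly increasing in $a$. Also $\max(2\delta w-z)=(2\delta-1)^2/(8\delta)$, attained in the interior. Hence $\min W<0$ for $a=(2\delta-1)^2/(8\delta)$. For $a=\delta/2$ we get $\min W\ge\frac12-\frac1{8\delta}-\frac1{24}>0$. We take $a_*$ to be the unique $a$ with $\min W=0$.
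\end{proof}

\begin{proof}[Proof of part (1)]
Existence follows from Theorem \ref{main}, part (2) and Lemma \ref{reduce}. Conversely, let $X=\PP(E)$ carry a higher extremal metric with $Y=\nabla^{1,0}\lambda\neq0$. Then $\cF(Y)\ne0$.

If $g=0$, then $E$ splits by Grothendieck's theorem. If $g\ge1$, then $Y$ projects to a holomorphic vector field with a zero on the base, so $Y$ is vertical. It is therefore induced by a trace-free holomorphic endomorphism of $E$, whose determinant is constant. On a fibre where $Y\not\equiv0$, the maximum and the minimum of $\lambda$ are distinct zeros of $Y$. So the eigenvalues are distinct constants, $E$ is the sum of the eigenbundles, and $Y$ is a multiple of $V$.

If the two summands have equal degree, every K\"ahler class contains a local product of constant curvature metrics. Such a metric is hcscK, so $\cF=0$. If $g=1$ and $\delta>0$, then $G=-\delta\phi^2/(a+z)$ vanishes to second order at both ends for every profile. By Lemma \ref{chern}, $\lambda$ is then orthogonal to $1$ and $z$ for every admissible metric, so $\cF(V)=0$. Both cases contradict $\cF(Y)\neq0$.
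\end{proof}

\begin{proof}[Proof of part (3)]
Let $\omega\in\Omega_a$ be higher extremal and let $Y=\nabla^{1,0}\lambda$. The field $J\nabla\lambda$ is Killing. After applying an automorphism we may assume that it lies in the Lie algebra $\mathfrak t$ of the maximal torus coming from the standard action of $U(2)$. For a holomorphic field $Z$ corresponding to an element of $\mathfrak t$, let $\vartheta_Z$ be its potential of mean zero. Then
\[
\cF(Z)=\int_X\vartheta_Z\vartheta_Y\,\omega^2 .
\]
The right side depends only on the fields and the K\"ahler class \cite{FM}, so we may evaluate both sides with an admissible metric. For that metric the potentials are real and the $U(2)$-average of $\vartheta_Z$ is affine in $z$. By \eqref{proj}, $\cF(Z)=\int\vartheta_Z\lambda_a\,\omega^2$. Hence $Y=\lambda_a'V\ne0$.

The original metric is therefore invariant under the fibrewise circle action. The value of a normalised potential at a zero of its vector field depends only on the class. So on the negative section $S_0$,
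\[
\lambda=\lambda_a(0)=\frac{24(1+a)}{\delta(6a^2+6a+1)}<\frac4{\delta a}.
\]
At a point of $S_0$ choose a unitary frame whose first vector is tangent to $S_0$. Circle invariance kills the curvature components with unequal numbers of indices $2$ and $\bar2$, and so
\[
\lambda=R_{1\bar11\bar1}R_{2\bar22\bar2}+2R_{1\bar12\bar2}^2 .
\]
The curve $S_0$ is totally geodesic, its area is $2\pi\delta a$, and its normal bundle has degree $-\delta$. Hence $R_{1\bar12\bar2}$ has average $-1/a$ on $S_0$, and takes this value somewhere. At such a point
\[
R_{1\bar11\bar1}R_{2\bar22\bar2}<\frac4{\delta a}-\frac2{a^2}<0,
\]
because $a\le a_*<\delta/2$.
\end{proof}

\end{document}
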